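\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Self-repelling branching Brownian motion with the full pair interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider branching Brownian motion in $\R^d$, penalised at rate $\lambda$
for each pair of particles within distance $\eps$. Bovier and Hartung
introduced this model for $d=1$ and solved a simplified version in which only
branching events are penalised. Here we treat the full model.

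For weak repulsion we prove that, in total variation and uniformly in the time
horizon, the penalty can be replaced by an explicit quadratic function of the
final number of particles. This gives limit laws for the population size, the
branching times and, on the line, the maximum. For $d=1$ the population has
order $(\lambda\eps)^{-1/2}|\log \lambda\eps|^{1/4}$ and a half-normal limit,
whereas the simplified model gives order $(\lambda\eps^2)^{-1}$ and an
exponential limit. For fixed $\lambda$ and $\eps\to0$, penalising only
branching events is asymptotically exact if and only if $d\ge4$. For fixed
repulsion we prove convergence as the horizon tends to infinity. The limiting
probability of having $n$ particles is $\exp(-n\log\log n+O(n))$ on the line,
and decays only exponentially when $d\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Branching Brownian motion with self-repulsion}

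In a branching Brownian motion (BBM) in $\R^d$, particles move as independent
standard Brownian motions and split in two at rate $1$. We write $N(t)$ for the
number of particles at time $t$, $(X_i(t),i\le N(t))$ for their positions and
$(\cF_t)$ for the natural filtration. Under $\Pb_k$ the process starts from $k$
particles at the origin, and $\Pb=\Pb_1$.

Fix an even measurable function $\phi$ on $\R^d$ such that, for some
$\sigma\in(0,1)$,
\begin{equation}\label{eq:phi}
\sigma\one_{\{|x|\le\sigma\}}\le\phi(x)\le\sigma^{-1}\one_{\{|x|\le1/\sigma\}}.
\end{equation}
For a range $\eps\in(0,1]$, let $\phi_\eps(x)=\phi(x/\eps)$ and define the
\emph{collision time}
\[
I(t)=\int_0^t\sum_{i\ne j}\phi_\eps\big(X_i(s)-X_j(s)\big)\,ds,
\]
where the sum is over ordered pairs. The \emph{self-repelling BBM} with strength
$\lambda>0$ and horizon $t$ is the law on $\cF_t$ given by
\begin{equation}\label{eq:model}
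d\PP_{t,\lambda}=Z_t^{-1}e^{-\lambda I(t)}\,d\Pb,\qquad
Z_t=\E\big[e^{-\lambda I(t)}\big].
\end{equation}

This model was proposed by Bovier and Hartung \cite{BH}, with $d=1$ and
$\phi=\one_{[-1,1]}$, as a way of controlling the density of a branching
population. They point out that a direct analysis of \eqref{eq:model} appears
difficult. They therefore keep only the time that two newborn sisters need to
separate, and arrive at the \emph{simplified model}
\begin{equation}\label{eq:simple}
d\widehat\PP_{t,q}\ \propto\ q^{N(t)-1}\,d\Pb,
\end{equation}
with $q\approx e^{-\lambda\eps^2}$. They expect it to have the same qualitative
features as \eqref{eq:model}. Their results include the following.

\begin{itemize}
\item \emph{Population size:} Under \eqref{eq:simple}, $N(t)$ is geometric with
parameter $1-q(1-e^{-t})$. For weak repulsion and large $t$,
$\lambda\eps^2N(t)$ is approximately exponential.
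\item \emph{Branching times:} In the same regime, the first branching occurs at
time $t-\log(1/\lambda\eps^2)$ plus a logistic random variable, and the tree
which grows from it has a limit.
\item \emph{Maximum:} The law of the rightmost particle is governed by a
Fisher-KPP equation with a time-dependent reaction term.
\end{itemize}

The relation between the two models is discussed in \cite[Section~7]{BH}. The
inequality behind \eqref{eq:simple} is one-sided. It explains why branching is
postponed under \eqref{eq:model}, but it does not determine the size of the
population, and we know of no earlier limit theorem for the full model. Later
work \cite{BHH1,BHH2} concerns branching random walks with deterministic
branching, which can only reduce the penalty by spreading out. Postponed
branching also occurs in Galton--Watson trees conditioned on a small martingale
limit \cite{BGMS}.

\subsection{Weak repulsion}

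Two quantities govern the collision time. With $B$ a Brownian motion, let
\[
a=2\int_0^1\E\big[\phi_\eps(\sqrt2B(s))\big]ds,\qquad
b=\frac{\eps^d\|\phi\|_1}{2(4\pi)^{d/2}}.
\]
The first measures collisions between close relatives, and the second collisions
between distant ones. Uniformly in $\eps\in(0,1]$ (see \eqref{eq:g} below),
\begin{equation}\label{eq:aorder}
a\asymp\eps\quad(d=1),\qquad a\asymp\eps^2\log(e/\eps)\quad(d=2),\qquad
a\asymp\eps^2\quad(d\ge3).
\end{equation}
In particular $b\le Ca$. Set
\[
\Lambda_1(t)=ae^t,\qquad\Lambda_2(t)=be^{2t}t^{-d/2},\qquad
\Lambda=\Lambda_1+\Lambda_2.
\]
By \emph{weak repulsion} we mean any limit of the parameters $\lambda>0$ and
$\eps\in(0,1]$ in which $\lambda a\to0$. This covers both $\lambda\to0$ with
$\eps$ fixed and $\eps\to0$ with $\lambda$ fixed. For $\lambda a$ small there is
a unique $r>d$ with $\lambda\Lambda(r)=1$, and $r\to\infty$ as $\lambda a\to0$.
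We let
\[
K=e^r,\qquad\alpha=\lambda aK\in(0,1),\qquad
\psi_\alpha(h)=\alpha h+(1-\alpha)h^2,
\]
and define a new weight and the corresponding law by
\[
G(t)=\exp\big(-\psi_\alpha(N(t)/K)\big),\qquad d\QQ_t\ \propto\ G(t)\,d\Pb .
\]
Our first result, proved in Sections~\ref{sec:main} and~\ref{sec:lln}, says that
$G(t)$ is the correct substitute for $e^{-\lambda I(t)}$.

\begin{thm}[Quadratic approximation]\label{thm:main}
As $\lambda a\to0$,
\[
\sup_{t\ge0}\frac{\E\big|e^{-\lambda I(t)}-G(t)\big|}{\E[G(t)]}\to0.
\]
Consequently $Z_t/\E[G(t)]\to1$ and
$\|\PP_{t,\lambda}-\QQ_t\|_{\mathrm{TV}}\to0$, uniformly in $t\ge0$.
\end{thm}

Under $\QQ_t$ and given $N(t)$, the process is an ordinary BBM conditioned on its
size. This leads to the next three theorems, which are proved in
Section~\ref{sec:cons}.

\begin{thm}[Population size and branching times]\label{thm:pop}
Suppose that $\lambda a\to0$, $\alpha\to\alpha_0\in[0,1]$ and $t-r\to\infty$.
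Let $c_0=\int_0^\infty e^{-\psi_{\alpha_0}(h)}dh$, let $H$ have density
$c_0^{-1}e^{-\psi_{\alpha_0}}$ on $(0,\infty)$, and let $\Pi$ be an independent
Poisson process of rate $1$. Then $Z_t\sim c_0Ke^{-t}$ and, under
$\PP_{t,\lambda}$,
\[
\Big(N(t)/K,\ \big(N(t-r+\rho)\big)_{\rho\in\R}\Big)\to
\Big(H,\ \big(1+\Pi(He^\rho)\big)_{\rho\in\R}\Big)
\]
in finite-dimensional distributions. All moments of $N(t)/K$ converge to those
of $H$.
\end{thm}

In particular, the first branching time $\tau$ satisfies
$\PP_{t,\lambda}(\tau>t-r+\rho)\to\E[\exp(-He^\rho)]$. This limit is logistic
when $\alpha_0=1$. To find $\alpha_0$ in terms of $\lambda$ and $\eps$, let
\begin{equation}\label{eq:chi}
\chi:=\frac{b}{\lambda a^2|\log(\lambda a)|^{d/2}}
=\frac{1-\alpha}{\alpha^2}\Big(1+\frac{\log(1/\alpha)}{r}\Big)^{-d/2}.
\end{equation}
The equality holds because both expressions equal
$\lambda\Lambda_2(r+\log(1/\alpha))$. It shows that $\alpha\to1$ if and only if
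$\chi\to0$, and that $\alpha\to0$ if and only if $\chi\to\infty$.

\begin{thm}[Validity of the simplified model]\label{thm:valid}
Suppose that $\lambda a\to0$.
\begin{enumerate}
\item If $\chi\to0$ and $q=e^{-\lambda a}$, then
$\sup_{t\ge0}\|\PP_{t,\lambda}-\widehat\PP_{t,q}\|_{\mathrm{TV}}\to0$.
\item If $\liminf\chi>0$ and $t-r\to\infty$, then
$\liminf\,\inf_{q\in(0,1]}\|\PP_{t,\lambda}-\widehat\PP_{t,q}\|_{\mathrm{TV}}>0$.
\end{enumerate}
For fixed $\lambda$ and $\eps\to0$, we have $\chi\to0$ if $d\ge4$ and
$\chi\to\infty$ if $d\le3$. We also have $\chi\to\infty$ whenever $\eps$ is fixed
or $d=1$.
\end{thm}

\begin{rmk}
In the setting of \cite{BH} we have $d=1$ and $b=\eps/(2\sqrt\pi)$, and weak
repulsion means $\lambda\eps\to0$. Then $\alpha_0=0$, so $H$ has the half-normal
density $2\pi^{-1/2}e^{-h^2}$, and
\[
K\sim(\lambda\eps)^{-1/2}\big(2\pi\log(1/\lambda\eps)\big)^{1/4}.
\]
The mean population size is asymptotic to $K/\sqrt\pi$. For fixed $\eps$, this
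is roughly the square root of its value in the simplified model.
\end{rmk}

We next consider the maximum $M(t)=\max_iX_i(t)$ in dimension one. Let
$m(s)=\sqrt2s-\frac3{2\sqrt2}\log s$. Under $\Pb_k$, the limits
\[
W=\lim_{s\to\infty}e^{-s}N(s),\qquad
D=\lim_{s\to\infty}\sum_i\big(\sqrt2s-X_i(s)\big)e^{\sqrt2X_i(s)-2s}
\]
exist and are positive almost surely. By the theorems of Bramson \cite{Bramson}
and Lalley and Sellke \cite{LS}, there is a constant $C_*>0$ such that for each
$x\in\R$,
\begin{equation}\label{eq:LS}
\lim_{u\to\infty}\lim_{s\to\infty}\Pb_k\big(M(s)\le m(s)+x\,\big|\,\cF_u\big)
=\exp\big(-C_*De^{-\sqrt2x}\big)\quad\text{a.s.}
\end{equation}
(The case of general $k$ follows from $k=1$ by independence.) Write $X(\tau)$
for the location of the first branching, or for $X_1(t)$ if $\tau>t$.

\begin{thm}[The rightmost particle]\label{thm:max}
Let $d=1$, and suppose that $\lambda\eps\to0$ and $t-r\to\infty$. Then for every
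$x\in\R$,
\[
\PP_{t,\lambda}\big(M(t)-X(\tau)\le m(r)+x\big)\to
\E_2\Big[\big(W^2+C_*De^{-\sqrt2x}\big)^{-1/2}\Big].
\]
\end{thm}

The limit is a distribution function because $\E_2[1/W]=1$. With
$L=\log(1/\lambda\eps)$, the centring is
$m(r)=(L-\log L)/\sqrt2+\mathrm{const}+o(1)$.

\subsection{Fixed repulsion}

We now fix $\lambda$ and $\eps$. On $\{\tau\le t\}$, the \emph{crown} is the
process on $[\tau,t]$, shifted so that it starts at time $0$ from two particles
at the origin. On $\{\tau>t\}$ we say that the crown is trivial. Both $I(t)$ and
$N(t)$ are functions of the crown. Hence, under $\PP_{t,\lambda}$ and given the
crown, the path of the initial particle is a free Brownian motion. The following
result is proved in Section~\ref{sec:fixed}.

\begin{thm}[Infinite horizon limit and its tail]\label{thm:fixed}
Fix $\lambda>0$ and $\eps\in(0,1]$. As $t\to\infty$, $e^tZ_t$ increases to a
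finite limit and the law of the crown under $\PP_{t,\lambda}$ converges in total
variation. Let $\nu$ be the limiting law of $N(t)$. There are constants
$0<c<C<\infty$ such that for all $n\ge2$,
\begin{align*}
\Big(\frac c{\log n}\Big)^n\le{}&\nu(n)\le\Big(\frac C{\log n}\Big)^n
&&\text{if }d=1,\\
e^{-Cn}\le{}&\nu(n)\le e^{-cn}&&\text{if }d\ge2.
\end{align*}
\end{thm}

So on the line the geometric tail of the simplified model is lost, whatever the
strength of the repulsion. The rate comes from a balance between two costs, on
the scale of $-\log\nu(n)$. Placing particles in $V$ distinct unit intervals
costs about $V\log V$, since each dyadic scale contributes about $V$. Producing
$n/V$ particles in each interval then costs about $n\log(n/V)$. The best choice
is $V\asymp n/\log n$. When $d\ge2$, the costs of the dyadic scales form a
geometric series and one can afford $V\asymp n$.

\subsection{Structure of the article}

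Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a law of large numbers
for $I(t)$ which is uniform in $\eps$. That law of large numbers is proved in
Section~\ref{sec:lln}. Section~\ref{sec:cons} contains the proofs of
Theorems~\ref{thm:pop}--\ref{thm:max}, and Section~\ref{sec:fixed} the proof of
Theorem~\ref{thm:fixed}. In Sections~\ref{sec:main}--\ref{sec:cons}, the
constants $c$ and $C$ depend only on $d$ and $\phi$ unless indicated, and may
change from line to line.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use some standard facts about the Yule process \cite{AN}. Under $\Pb$, $N(t)$
is geometric with parameter $e^{-t}$. Under $\Pb_k$, the martingale $e^{-t}N(t)$
converges almost surely and in $L^2$ to a $\mathrm{Gamma}(k,1)$ variable $W$. In
particular $\E_k[W]=k$ and $\E_k[W^2]=k(k+1)$.

Let $F\ge0$ be a function of the crown, with value $F_0$ on the trivial crown.
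Conditioning on $\tau=t-s$ gives
\begin{equation}\label{eq:first}
e^t\,\E[F]=F_0+\int_0^te^s\,\E_2\big[F(X|_{[0,s]})\big]\,ds .
\end{equation}
Thus, although $Z_t$ may be exponentially small, we shall only need to understand
typical behaviour under $\Pb_2$. This is the content of the next proposition,
whose proof is deferred to Section~\ref{sec:lln}.

\begin{prop}[Law of large numbers for the collision time]\label{prop:lln}
For $k\in\{1,2\}$,
\[
\lim_{t\to\infty}\ \sup_{\eps\in(0,1]}\
\frac{\E_k\big|I(t)-\Lambda_1(t)W-\Lambda_2(t)W^2\big|}{\Lambda(t)}=0.
\]
\end{prop}

To control large values of $s$ in \eqref{eq:first}, we use the following lemma.

\begin{lem}\label{lem:decay}
Suppose that $Z_s\le1-\eta$ for some $s>0$ and $\eta\in(0,1)$, and let
$\gamma=\eta e^{-s}/4$. There is a constant $C_\eta$, depending only on $\eta$,
such that
\[
\E\big[e^{\gamma N(t)-\lambda I(t)}\big]\le C_\eta e^{s-t}\qquad\forall t\ge s.
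\]
\end{lem}

\begin{proof}
Since $e^{-s}N(s)=\E[W|\cF_s]$, Jensen's inequality gives
$\E[e^{2\gamma N(s)}]\le\E[e^{\eta W/2}]=(1-\eta/2)^{-1}$. By Cauchy--Schwarz,
\[
p:=\E\big[e^{\gamma N(s)-\lambda I(s)}\big]
\le\Big(\frac{1-\eta}{1-\eta/2}\Big)^{1/2}<1.
\]
The particles alive at time $t-s$ found independent families, and $I(t)$ is at
least the sum of the collision times within these families. Hence the expectation
in the statement is at most $\E[p^{N(t-s)}]\le e^{s-t}p/(1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All limits are taken as $\lambda a\to0$. We have
\[
\lambda\Lambda_1(r+y)=\alpha e^y,\qquad
\lambda\Lambda_2(r+y)=(1-\alpha)e^{2y}(1+y/r)^{-d/2}.
\]
By Proposition~\ref{prop:lln} and the $L^2$ convergence of $e^{-s}N(s)$, for
$k\in\{1,2\}$ and uniformly for $y$ in compact sets,
\begin{equation}\label{eq:local}
\E_k\big|\lambda I(r+y)-\psi_\alpha(e^yW)\big|
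+\E_k\big|\psi_\alpha(N(r+y)/K)-\psi_\alpha(e^yW)\big|\to0.
\end{equation}
Since $\psi_\alpha(h)\ge\min(h,h^2)$, it follows that eventually $Z_r\le1-\eta$
for an absolute constant $\eta>0$. Lemma~\ref{lem:decay} then gives
\begin{equation}\label{eq:expmom}
\E\big[e^{\eta N(t)/(4K)-\lambda I(t)}\big]\le CKe^{-t}\qquad\forall t\ge r.
\end{equation}
For the other weight, we have for all $t\ge0$ that
\begin{equation}\label{eq:EG}
c\min(e^t,K)\le e^t\,\E[G(t)]
=\sum_{j\ge1}(1-e^{-t})^{j-1}e^{-\psi_\alpha(j/K)}\le CK .
\end{equation}
Here the lower bound holds because each term with $j\le\min(e^t,K)$ is at least
$e^{-2}$.

Let $\Delta(s)=\E_2|e^{-\lambda I(s)}-G(s)|$. We claim that
$\delta:=\sup_{s\ge0}\Delta(s)\to0$. Under $\Pb_2$, each of the two weights is at
most the product of the corresponding weights for the two initial families; for
$G$ this holds because $\psi_\alpha$ is superadditive. So by \eqref{eq:expmom}
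and \eqref{eq:EG},
\begin{equation}\label{eq:Dtail}
\Delta(r+y)\le Z_{r+y}^2+\E[G(r+y)]^2\le Ce^{-2y}\qquad\forall y\ge0.
\end{equation}
Fix $Y>0$. By \eqref{eq:local}, $\Delta(s)\to0$ uniformly for $|s-r|\le Y$. For
$s\le r-Y$, since $I$ and $N$ are non-decreasing, \eqref{eq:local} also gives
\[
\Delta(s)\le\E_2\big[\lambda I(r-Y)+\psi_\alpha(N(r-Y)/K)\big]\le Ce^{-Y}+o(1).
\]
Letting $Y\to\infty$ proves the claim.

Finally, by \eqref{eq:first} and \eqref{eq:Dtail},
\begin{align*}
e^t\,\E\big|e^{-\lambda I(t)}-G(t)\big|
&\le\frac1K+\int_0^te^s\Delta(s)\,ds\\
&\le\frac1K+\min(e^t,K)\Big(\delta+\int_0^\infty e^y\min(\delta,Ce^{-2y})\,dy\Big).
\end{align*}
The last bracket tends to $0$ and does not depend on $t$. Dividing by the lower
bound in \eqref{eq:EG} gives the first assertion, and the other two follow by
normalising.
\end{proof}

\section{Proof of Proposition~\ref{prop:lln}}\label{sec:lln}

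Recall that we must show that $I(t)$ is close to
$\Lambda_1(t)W+\Lambda_2(t)W^2$. We shall match the means and then prove a lower
bound, for which we may discard inconvenient pairs of particles. Conditioning at
an intermediate time is a classical route to laws of large numbers for branching
diffusions \cite{AH}. Comparison of an interaction weight with a proxy, through
moment bounds for independent families, is used in \cite[Section~3]{ABP} for a
BBM with competition. The additional difficulty here is uniformity as
$\eps\to0$.

Throughout this section, $o(\cdot)$ refers to $t\to\infty$ and is uniform in
$\eps\in(0,1]$. Let $p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ be the density of the
difference of two independent Brownian motions at time $s$, and set
\[
g_z(s)=(p_s*\phi_\eps)(z),\qquad g(s)=\sup_zg_z(s).
\]
The function $g$ is non-increasing, $a=2\int_0^1g_0$, and by \eqref{eq:phi},
\begin{equation}\label{eq:g}
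c\min(1,\eps^ds^{-d/2})\le g_0(s)\le g(s)\le C\min(1,\eps^ds^{-d/2}).
\end{equation}
Hence $\int_0^1g\le Ca$, and $\int_\delta^1g\le C_\delta b$ for
$\delta\in(0,1)$. For fixed $z$, we have $s^{d/2}g_z(s)/b\to2$ as $s\to\infty$,
uniformly in $\eps$. Therefore, for fixed $z$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:gint}
\int_1^te^{js}g_z(s)\,ds=\Big(\frac2j+o(1)\Big)be^{jt}t^{-d/2},
\end{equation}
while for all $t\ge1$,
\begin{equation}\label{eq:gbound}
\int_0^te^{2s}g(s)\,ds\le C\big(a+\Lambda_2(t)\big).
\end{equation}
Note also that $ae^{t/2}=o(\Lambda(t))$ and $be^t=o(\Lambda(t))$.

The many-to-two formula (see e.g.\ \cite{HR}) states that for $f\ge0$ and
independent Brownian motions $B,B',B''$,
\begin{equation}\label{eq:m2}
\E\sum_{i,i'}f\big(X_i(s),X_{i'}(s)\big)
=e^{2s}\int\pi_s(du)\,\E f\big(B(u)+B'(s-u),B(u)+B''(s-u)\big).
\end{equation}
Here $\pi_s(du)=2e^{-u}\one_{[0,s]}(u)\,du+e^{-s}\delta_s(du)$, and the atom
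corresponds to the terms with $i=i'$.

Fix $u>0$ and $\delta\in(0,1)$, and take $t\ge2u+2$. Let $U$ be the contribution
to $I(t)$, during $[u,t]$, of pairs whose ancestors at time $u$ are distinct. Let
$\mathcal B$ be the set of branching events in $(u,t-\delta]$ after which neither
daughter branches for time $\delta$. For $e\in\mathcal B$, let $Y_e$ be the
contribution of the two daughters to $I(t)$ during that time, and set
$S=\sum_{e\in\mathcal B}Y_e$. Sisters born after time $u$ have the same ancestor
at time $u$, so
\begin{equation}\label{eq:SU}
I(t)\ge S+U.
\end{equation}
We state three lemmas, use them to prove the proposition, and then give their
proofs.

\begin{lem}\label{lem:mean}
$\E_k[I(t)]=k\Lambda_1(t)+k(k+1)\Lambda_2(t)+o(\Lambda(t))$.
\end{lem}

\begin{lem}\label{lem:S}
$\E_k|S-\Lambda_1(t)W|\le(C\delta+o(1))\Lambda(t)$.
\end{lem}

\begin{lem}\label{lem:U}
$\E_k|U-\Lambda_2(t)W^2|\le(\kappa(u)+o(1))\Lambda(t)$, where $\kappa(u)$ does
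not depend on $\eps$ and tends to $0$ as $u\to\infty$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Let $R=\Lambda_1(t)W+\Lambda_2(t)W^2-I(t)$. Lemma~\ref{lem:mean} says that
$\E_k[R]=o(\Lambda(t))$. By \eqref{eq:SU} and the other two lemmas,
$\E_k[R_+]\le(C\delta+\kappa(u)+o(1))\Lambda(t)$. Since $|R|=2R_+-R$, the result
follows on letting $t\to\infty$, and then $u\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
We apply \eqref{eq:m2} within each initial family and use independence between
families. This gives
\[
\E_k\sum_{i\ne j}\phi_\eps(X_i(s)-X_j(s))
=2k\int_0^se^{s+v}g_0(v)\,dv+k(k-1)e^{2s}g_0(s).
\]
Integrating over $s$,
\[
\E_k[I(t)]=2ke^t\int_0^te^vg_0(v)\,dv+k(k-3)\int_0^te^{2v}g_0(v)\,dv.
\]
By \eqref{eq:gint}, the range $v\ge1$ contributes
$(4k+k(k-3)+o(1))\Lambda_2(t)$. On $[0,1]$ the second integral is $O(a)$, and for
every $\delta'\in(0,1)$,
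\[
0\le2\int_0^1e^vg_0(v)\,dv-a\le(e^{\delta'}-1)a+C_{\delta'}b .
\]
Hence the range $v\le1$ contributes $k\Lambda_1(t)+o(\Lambda(t))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Given the genealogy and the branching times, the variables
$(Y_e)_{e\in\mathcal B}$ depend on the motions of different particles. They are
therefore i.i.d. Their mean is $2\int_0^\delta g_0\in[a-C_\delta b,a]$, and by
the Markov property their second moment is at most
$8(\int_0^\delta g)^2\le Ca^2$. Moreover $|\mathcal B|\le N(t)$, and
$\E_k|\mathcal B|=ke^{-2\delta}(e^{t-\delta}-e^u)$. It follows that
\[
\E_k|S-aN(t)|\le Cae^{t/2}+C_\delta be^t+ka\big(3\delta e^t+e^u\big).
\]
Since $\E_k|N(t)-e^tW|=o(e^t)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
We begin with two independent BBMs $X$ and $X'$, each started from one particle,
with $X_1(0)-X'_1(0)=z$. Write
$\langle f\rangle_s=\sum_{i,j}f(X_i(s)-X_j'(s))$ and
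$V=\int_0^v\langle\phi_\eps\rangle_s\,ds$, where $v\ge1$. Then
$\E[V]=\int_0^ve^{2s}g_z(s)\,ds$. We claim that, uniformly in $z$,
\begin{equation}\label{eq:V2}
\E[V^2]\le C\big(a+\Lambda_2(v)\big)^2.
\end{equation}
By the Markov property,
\[
\E[V^2]=2\int_0^vds\int_0^{v-s}dw\;e^{2w}\,
\E\big[\langle\phi_\eps\rangle_s\langle p_w*\phi_\eps\rangle_s\big].
\]
Apply \eqref{eq:m2} to both processes, with splitting times $u_1$ and $u_2$, and
put $\bar u=(u_1+u_2)/2$. The last expectation becomes
\[
e^{4s}\iint\pi_s(du_1)\pi_s(du_2)\,
\E\big[\phi_\eps(z+\zeta+\zeta')\,(p_w*\phi_\eps)(z+\zeta+\zeta'')\big],
\]
where $\zeta,\zeta',\zeta''$ are independent with laws
$p_{\bar u},p_{s-\bar u},p_{s-\bar u}$. Integrating over $\zeta''$ first bounds
the inner expectation by $g(s)g(\omega)$, where $\omega=w+s-\bar u\in[w,v]$. Thus
\[
\E[V^2]\le2\int_0^ve^{4s}g(s)\Theta(s)\,ds,\qquad
\Theta(s)=\int_0^{v-s}e^{2w}\iint g(\omega)\,\pi_s(du_1)\pi_s(du_2)\,dw .
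\]
We split $\Theta(s)$ according to the size of $\omega$.

Case 1: $\omega<1$. Then $w<1$ and $u_1,u_2>s-2$. Since $g(\omega)\le g(w)$ and
$\pi_s((s-2,s])\le Ce^{-s}$, the contribution to $\Theta(s)$ is at most
$Cae^{-2s}$.

Case 2: $\omega\ge1$. Then $g(\omega)\le Cb\omega^{-d/2}$, and
\[
v/\omega\le1+v-\omega\le(1+v-s-w)(1+u_1)(1+u_2).
\]
The moments of $\pi_s$ are bounded uniformly in $s$. The contribution is
therefore at most
\[
Cbv^{-d/2}\int_0^{v-s}e^{2w}(1+v-s-w)^{d/2}\,dw\le C\Lambda_2(v)e^{-2s}.
\]
Combining the two cases with \eqref{eq:gbound} gives \eqref{eq:V2}.

Now take $v=t-u$ and write $U=\sum_{i\ne j\le N(u)}V_{ij}$. Given $\cF_u$, the
variable $V_{ij}$ is distributed as $V$ with $z=X_i(u)-X_j(u)$, and it is
independent of $V_{i'j'}$ when $\{i,j\}\cap\{i',j'\}=\emptyset$. At most
$4N(u)^3$ covariances are therefore non-zero. By \eqref{eq:V2}, and since
$\E_k[N(u)^{3/2}]\le Ce^{3u/2}$,
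\[
\E_k\big|U-\E_k[U|\cF_u]\big|\le Ce^{3u/2}\big(a+\Lambda_2(t-u)\big)
\le\big(Ce^{-u/2}+o(1)\big)\Lambda(t).
\]
By \eqref{eq:gint}, for each fixed $z$ we have
$\E[V]=e^{-2u}\Lambda_2(t)+o(\Lambda(t))$. By \eqref{eq:gbound}, we have
$\E[V]\le C\Lambda(t)$ for all $z$. Dominated convergence gives
\[
\E_k\big|\E_k[U|\cF_u]-e^{-2u}N(u)(N(u)-1)\Lambda_2(t)\big|=o(\Lambda(t)).
\]
The lemma follows with
$\kappa(u)=Ce^{-u/2}+\E_k|e^{-2u}N(u)(N(u)-1)-W^2|$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pop}--\ref{thm:max}}\label{sec:cons}

By Theorem~\ref{thm:main}, we may replace $\PP_{t,\lambda}$ by $\QQ_t$ whenever
we compute a limiting probability.

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
Under $\QQ_t$, the probability that $N(t)=j$ is proportional to the $j$th term of
the sum in \eqref{eq:EG}. Since $Ke^{-t}\to0$ and
$\psi_\alpha(h)\ge\min(h,h^2)$, a Riemann sum approximation gives
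$e^t\E[G(t)]\sim c_0K$, and shows that $N(t)/K$ converges in law to $H$. Hence
$Z_t\sim c_0Ke^{-t}$. By \eqref{eq:expmom}, $N(t)/K$ has a bounded exponential
moment under $\PP_{t,\lambda}$, so its moments converge.

Under $\Pb$, the joint density of $N(t)=j$ and branching times
$s_1<\dots<s_{j-1}$ is $(j-1)!\exp(-jt+\sum_is_i)$. So given $N(t)=j$, under
either $\Pb$ or $\QQ_t$, the branching times are $j-1$ independent points with
density $e^s/(e^t-1)$ on $[0,t]$. Each of them falls before $t-r+\rho$ with
probability $(1+o(1))e^\rho/K$. The Poisson approximation of the multinomial
distribution, applied when $j/K\to h$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
If $\chi\to0$ then $\alpha\to1$. Put $h=N(t)/K$, so that
$q^{N(t)}=e^{-\alpha h}$. For $\alpha\ge1/2$,
\[
0\le q^{N(t)}-G(t)\le(1-\alpha)h^2e^{-h/2}\le C(1-\alpha)e^{-h/4}.
\]
Also $e^t\E[e^{-h/4}]\le\min(e^t,4K)$. By \eqref{eq:EG}, it follows that
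$\E|q^{N(t)}-G(t)|\le C(1-\alpha)\E[G(t)]$ for all $t$. This proves (1).

Suppose that (2) fails. Then along a subsequence $\alpha\to\alpha_0<1$, and the
distance tends to $0$ for some choice of $q$. By Theorem~\ref{thm:pop}, a
sequence of geometric variables divided by $K$ then converges in law to $H$. Any
such limit with values in $(0,\infty)$ is exponential. This is a contradiction,
since $\alpha_0<1$.

The last assertions follow from \eqref{eq:aorder} and \eqref{eq:chi}. For fixed
$\lambda$, the order of $\chi$ is $\eps^{-1}|\log\eps|^{-1/2}$ when $d=1$, is
$\eps^{-2}|\log\eps|^{-3}$ when $d=2$, and is $\eps^{d-4}|\log\eps|^{-d/2}$ when
$d\ge3$. If $\eps$ is fixed or $d=1$, then $a\asymp b$ and so
$\chi\asymp(\lambda a)^{-1}|\log(\lambda a)|^{-d/2}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Here $\alpha\to0$ and $e^t\E[G(t)]\sim\frac12\sqrt\pi K$. By \eqref{eq:first},
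the probability in the statement equals
\begin{equation}\label{eq:maxint}
o(1)+\frac{2+o(1)}{\sqrt\pi}\int_{-r}^{t-r}e^y\,
\E_2\big[G(r+y);\,M(r+y)\le m(r)+x\big]\,dy .
\end{equation}
As in \eqref{eq:Dtail}, the integrand is at most $e^y\min(1,Ce^{-2y})$.

Let $F\ge0$ be bounded and $\cF_\infty$-measurable. Approximating $F$ in $L^1$ by
$\E_2[F|\cF_u]$, we deduce from \eqref{eq:LS} that
\[
\lim_{s\to\infty}\E_2\big[F;\,M(s)\le m(s)+x\big]
=\E_2\big[F\exp(-C_*De^{-\sqrt2x})\big].
\]
Both sides are monotone in $x$ and the limit is continuous, so on the left we may
replace $x$ by $x+o(1)$. For fixed $y$, we have $m(r)=m(r+y)-\sqrt2y+o(1)$, and
$G(r+y)\to\exp(-e^{2y}W^2)$ in $L^1$. The expectation in \eqref{eq:maxint}
therefore converges to
\[
\E_2\Big[\exp\Big(-e^{2y}\big(W^2+C_*De^{-\sqrt2x}\big)\Big)\Big].
\]
We conclude by dominated convergence and Fubini's theorem, using
$\int_\R e^y\exp(-Ae^{2y})\,dy=\frac12\sqrt{\pi/A}$.
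\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

In this section constants may also depend on $\lambda$ and $\eps$. The function
$\phi_\eps$ satisfies \eqref{eq:phi} with $\eps\sigma$ in place of $\sigma$, so
we may take $\eps=1$. Let $z_1=1$, and for $n\ge2$ let
\[
z_n=\int_0^\infty e^s\,\E_2\big[e^{-\lambda I(s)};\,N(s)=n\big]\,ds .
\]
By \eqref{eq:first},
\begin{equation}\label{eq:zn}
e^t\,\E\big[e^{-\lambda I(t)};\,N(t)=n\big]\uparrow z_n\qquad\text{as }t\to\infty.
\end{equation}
The main work lies in the following two estimates.

\begin{prop}\label{prop:upper}
If $d=1$, then $z_n\le(C/\log n)^n$ for all $n\ge4$.
\end{prop}

\begin{prop}\label{prop:lower}
For all $n\ge4$, we have $z_n\ge(c/\log n)^n$ if $d=1$, and $z_n\ge e^{-Cn}$ if
$d\ge2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Since $\Pb(I(1)>0)>0$, we have $Z_1<1$. By Lemma~\ref{lem:decay} and
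\eqref{eq:zn}, there is $\gamma>0$ such that $\sum_ne^{\gamma n}z_n<\infty$.

Consider the measure on crowns which gives mass $1$ to the trivial crown and
equals $e^se^{-\lambda I(s)}\,ds\,d\Pb_2$ on crowns of duration $s$. Its total
mass is $\sum_nz_n<\infty$. By \eqref{eq:first}, its restriction to durations at
most $t$ has mass $e^tZ_t$, and after normalisation this restriction is the law
of the crown under $\PP_{t,\lambda}$. This proves the convergence statements,
with $\nu(n)=z_n/\sum_jz_j$. For large $n$, the bounds on $\nu(n)$ follow from
the two propositions and from $z_n\le Ce^{-\gamma n}$. As $0<\nu(n)<1$ for every
$n$, the constants can be adjusted to cover all $n\ge2$.
\end{proof}

We shall need another expression for $z_n$. Under a law $\Pb^*$, start from two
particles at the origin. When there are $k$ particles, they move as independent
Brownian motions for an independent exponential time $T_k$ of rate $k-1$, after
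which a uniformly chosen particle splits. Let $\theta_k=T_2+\dots+T_{k-1}$ be the
time at which the population reaches $k$. Then
\begin{equation}\label{eq:star}
z_n=\E^*\big[e^{-\lambda I(\theta_{n+1})}\big]\qquad\forall n\ge2.
\end{equation}
Indeed, parametrise the integral defining $z_n$ by the times $t_2,\dots,t_n$
spent at each population size, so that $s=\sum_kt_k$. These times have density
\[
e^{s}\Big(\prod_{k=2}^{n-1}ke^{-kt_k}\Big)e^{-nt_n}
=\prod_{k=2}^n(k-1)e^{-(k-1)t_k},
\]
and given them, the process has the same law in both descriptions. It follows
from \eqref{eq:star} that $z_n$ is non-increasing in $n$.

\subsection{Proof of Proposition~\ref{prop:upper}}

We work under $\Pb^*$ up to time $\theta_{n+1}$. Let $p=\lfloor\log_2n\rfloor$
and $p'=\lfloor p/2\rfloor\ge1$, so that $2^{p'}\le\sqrt n$. Divide $\R$ into
\emph{cells} $[i\sigma,(i+1)\sigma)$, $i\in\mathbb Z$. Let $V$ be the number of
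cells visited by some particle during $[\theta_{2^{p'}},\theta_{n+1})$, and let
$A=\sum_{k=2}^nkT_k$. The following lemma says that it is expensive to occupy
many more than $n/\log n$ cells.

\begin{lem}\label{lem:cover}
There is a random variable $\Xi\ge0$ such that
$\E^*[e^{\Xi/8}\,|\,T_2,\dots,T_n]\le C^n$ and
\[
V\le C_0\,\frac{n+A+\Xi}{\log n},
\]
where $C_0\ge1$ does not depend on $n$.
\end{lem}

\begin{proof}
For $1\le j\le p$, call $[\theta_{2^j},\theta_{\min(2^{j+1},n+1)})$ the $j$th
\emph{epoch}, and let $\ell_j$ be its length. Then $\sum_j2^j\ell_j\le A$. Cut
the genealogical tree at its branch points and at the ends of the epochs. This
produces at most $3\cdot2^j$ segments in epoch $j$, and so at most $6n$ in all.

For a segment $e$ of duration $|e|$, write its maximal displacement from its
starting point as $|e|^{1/2}\xi_e$. Given the genealogy and the $T_k$, the
$\xi_e$ are independent copies of $\sup_{s\le1}|B(s)|$. Let $\Xi_j$ be the sum of
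$\xi_e^2$ over the segments of epoch $j$, and let $\Xi=\sum_j\Xi_j$. The
exponential moment bound follows from the Gaussian tail of $\xi_e$.

Fix $1\le i\le p'$. For each of the $2^i$ particles $v$ alive at time
$\theta_{2^i}$, let $R_v$ be the largest distance from its position at that time
which is reached by $v$ or a descendant before time $\theta_{n+1}$. For $j\ge i$,
let $\Xi_{j,v}$ be the part of $\Xi_j$ which comes from the family of $v$. Along
any line of descent, the segments of epoch $j$ have total duration $\ell_j$. So
by Cauchy--Schwarz, $R_v\le\sum_{j\ge i}(\ell_j\Xi_{j,v})^{1/2}$. Applying
Cauchy--Schwarz again, now to the sum over $v$,
\[
\sum_vR_v\le\sum_{j\ge i}(2^i\ell_j\Xi_j)^{1/2}
\le\frac12\sum_{j\ge i}2^{-(j-i)/2}\big(2^j\ell_j+\Xi_j\big).
\]
The family of $v$ visits at most $2+2R_v/\sigma$ cells. Therefore
\[
V\le2\sqrt n+\sigma^{-1}\sum_{j\ge i}2^{-(j-i)/2}\big(2^j\ell_j+\Xi_j\big).
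\]
This holds for every $i\in\{1,\dots,p'\}$. We average over $i$ and use
$\sum_{i\le j}2^{-(j-i)/2}<4$ to obtain
\[
V\le2\sqrt n+\frac{4(A+\Xi)}{\sigma p'}.
\]
Since $p'\ge c\log n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $z_n$ is non-increasing in $\lambda$, we may assume that $\lambda\le1/8$.
If $k$ particles lie in at most $V$ cells, then at least $k^2/V-k$ ordered pairs
share a cell. So by \eqref{eq:phi},
\[
\lambda I(\theta_{n+1})\ge\frac{\lambda\sigma}V\sum_{k=2^{p'}}^nk^2T_k-\frac A8 .
\]
For each integer $x\ge1$, let
\[
E_x=\{xn\le n+A+\Xi<(x+1)n\},\qquad
\beta=\frac{\lambda\sigma\log n}{C_0n(x+1)}.
\]
The events $E_x$ form a partition. On $E_x$ we have $\lambda\sigma/V\ge\beta$ by
Lemma~\ref{lem:cover}, and $\exp((n+A+\Xi-xn)/8)\ge1$. Hence
\[
\E^*\big[e^{-\lambda I(\theta_{n+1})};E_x\big]\le C^ne^{-xn/8}\,
\E^*\Big[\exp\Big(\frac A4-\beta\sum_{k=2^{p'}}^nk^2T_k\Big)\Big].
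\]
The $T_k$ are independent. For $k\ge2$ we have $\E^*[e^{kT_k/4}]\le4$ and
\[
\E^*\big[e^{(k/4-\beta k^2)T_k}\big]=\frac{k-1}{3k/4-1+\beta k^2}\le\frac1{\beta k}.
\]
Let $\ell=n-2^{p'}+1\in[n-\sqrt n,n]$. Since $n^n/n!\le e^n$, the expectation on
the right is at most
\[
4^{\sqrt n}\prod_{k=2^{p'}}^n\frac1{\beta k}\le4^{\sqrt n}e^n(\beta n)^{-\ell}
\le\big(C(x+1)\big)^n(\log n)^{\sqrt n-n}.
\]
We now use $(\log n)^{\sqrt n}\le C^n$ and sum over $x$. By \eqref{eq:star},
\[
z_n\le\Big(\frac C{\log n}\Big)^n\sum_{x\ge1}\big((x+1)e^{-x/8}\big)^n
\le\Big(\frac C{\log n}\sum_{x\ge1}(x+1)e^{-x/8}\Big)^n ,
\]
which is the required bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We spread the particles over a grid, one dyadic scale at a time, and then let
each of them multiply quickly in place. A similar grid strategy is used in
\cite{BHH1} for deterministic branching.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
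Choose $h\ge1$ such that $2^{d+1}dke^{-h^2k/2}\le1/2$ for all $k\ge1$. Let
$L=h+1+1/\sigma$ and $\Gamma_j=\{x:|x|_\infty\le2^jL-1/\sigma\}$. Fix an integer
$k\ge1$, and set $t_0=1/k$ and $t_{j+1}=t_j+1+2^j$. Let $A_j$ be the event that
$N(t_j)=k2^{dj}$ and that all particles stay in $\Gamma_j$ during $[0,t_j]$. Let
$w_j$ be the infimum of $\E[e^{-\lambda I(t_j)};A_j]$ over all starting points
$x$ of the initial particle with $|x|_\infty\le1$. The constants below do not
depend on $j$ or $k$.

We first bound $w_0$. We have $\Pb(N(1/k)=k)\ge e^{-1}(2k)^{-k}$, and on this
event $I(1/k)\le k/\sigma$. Given the genealogy, each of the $k$ ancestral paths
moves further than $h$ in supremum norm with probability at most
$2de^{-h^2k/2}$. By a union bound and the choice of $h$,
\begin{equation}\label{eq:w0}
\log w_0\ge-k\log k-Ck .
\end{equation}

To realise $A_{j+1}$, we make three requirements.
\begin{enumerate}
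\item At time $1$ there are exactly $2^d$ particles, and all ancestral paths have
stayed within distance $h$ of $x$ in supremum norm. By the same union bound, this
has probability at least $c$.
\item Assign these particles bijectively to the targets $\{-2^jL,2^jL\}^d$.
During $[1,1+2^j]$ none of them branches, and each stays within distance $1$, in
supremum norm, of the constant-speed path to its target.
\item For the next $t_j$ units of time, the family of each particle realises the
event $A_j$, translated to its target.
\end{enumerate}
The speeds in (2) are at most $2L$ in each coordinate. For a one-dimensional
Brownian motion, $|v|\le2L$ and $u\ge1$, the Cameron--Martin formula gives
\[
\Pb\Big(\sup_{s\le u}|B(s)-vs|\le1\Big)
\ge e^{-|v|-v^2u/2}\,\Pb\Big(\sup_{s\le u}|B(s)|\le1\Big)\ge e^{-Cu}.
\]
So (2) has conditional probability at least $e^{-C2^j}$. During (1) and (2) the
particles stay in $\Gamma_{j+1}$, and $I(1+2^j)\le4^d(1+2^j)/\sigma$. The
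translated copies of $\Gamma_j$ lie in $\Gamma_{j+1}$ and are at distance at
least $2/\sigma$ from each other, so the families in (3) do not interact. By the
branching property, $w_{j+1}\ge e^{-C2^j}w_j^{2^d}$. Iterating this and using
\eqref{eq:w0},
\begin{equation}\label{eq:wj}
2^{-dj}\log w_j\ge-k\log k-Ck-C\sum_{i=0}^{j-1}2^{-(d-1)i}.
\end{equation}
By \eqref{eq:zn} and the monotonicity of $z_n$, we have $z_n\ge w_j$ whenever
$n\le k2^{dj}$.

If $d\ge2$, take $k=1$ and choose $j$ with $n\le2^{dj}<2^dn$. The sum in
\eqref{eq:wj} is at most $2$, so $\log z_n\ge-Cn$.

If $d=1$, choose $j$ with $n/(2\log n)<2^j\le n/\log n$, and let
$k=\lceil n2^{-j}\rceil$. Then $n\le k2^j\le n+n/\log n$, $k\le2\log n+1$ and
$j2^j\le2n$. Hence \eqref{eq:wj} gives
\[
\log z_n\ge-k2^j(\log k+C)-Cj2^j\ge-n\log\log n-Cn ,
\]
as required.
\end{proof}

\end{document}
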